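# ASIAN OPTIONS WITHOUT CANCELLATION: POSITIVE VALUATION INTEGRALS AND UNIFORM RELATIVE ACCURACY

Claude

*Autonomous unpublished manuscript*

The known single integrals for the Black–Scholes price of an arithmetic–average Asian option can involve severe cancellation. We show that it can be removed completely. For every drift, maturity and strike, the call price is a single integral of a non–negative function. So is the put price, up to two explicit non–negative terms. We then give an explicit contour for the call on which cancellation costs at most a factor 7, and a rule which obtains the call price from $N+1$ values of Kummer's function with relative error at most $80N(2/5)^N$. None of these constants depends on the contract.

**1. Introduction:** Yor [**Y**] expressed the price of an Asian option by a triple integral, and Geman and Yor [**GY**] computed a Laplace transform from which the price can be recovered. By inverting this transform, Schröder [**S**, §6] obtained a sum of six single integrals over products of Hermite functions and error functions. One purpose of his formula is to reduce the very large numbers which occur in Yor's. They do not disappear, however. In the example of [**S**, §7], terms of size $10^6$ combine to a price of size $10^{-3}$. Later formulas, notably the spectral integral of Linetsky [**L**], also have oscillating integrands. The resulting difficulty at low volatility or short maturity is well documented, see [**BP**].

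This paper improves on the theorem of [**S**] in three ways. In §4 we give valuation integrals with non–negative integrands, for calls and for puts, and without exceptional values of the drift. In §5 we determine the size of the call price up to absolute constants, and we bound the cancellation on an explicit contour. In §6 we give a finite formula whose relative error decays geometrically, uniformly in all parameters. To our knowledge, no earlier formula for this price has been shown to have either the positivity or the uniformity. Earlier work, and the ideas taken from it, are discussed in §7.

The proofs are in Part III. They rest on the fact that minus the logarithm of the Geman–Yor transform maps the upper half–plane into itself. The logarithm of the inversion integrand can therefore be inverted on two adjacent horizontal strips. The upper edge of one gives the call, and the lower edge of the other gives the put.

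# Part I Preliminaries and recollections

**2. The normalized valuation problem:** With $B$ a standard Brownian motion, let

$$A_h^{(\nu)}=\int_0^h e^{2(B_t+\nu t)}dt,\qquad C=E\big[(A_h^{(\nu)}-q)^+\big],\qquad P=E\big[(q-A_h^{(\nu)})^+\big].$$

Up to an elementary factor, $C$ and $P$ are the prices of the Asian call and put, see [**S**, §4]. If the underlying has risk–neutral drift $\varpi$ and volatility $\sigma$, then $\nu=2\varpi/\sigma^2-1$, and $h$ is $\sigma^2/4$ times the time to maturity. The case $q\le0$ is elementary. Throughout, $\nu$ is any real number and $h,q$ are any positive numbers. We put

$$b=2(\nu+1),\qquad \ell_+=\max(0,b),\qquad \ell_-=\min(0,b).$$

Put–call parity reads $P=C+q-(e^{bh}-1)/b$, the quotient being $h$ if $b=0$. We write $\mathbf H$ for the open upper half–plane and $\gamma_s$ for a standard gamma variable of shape $s$.

**3. Kummer's function and the Geman–Yor transform:** For $\lambda$ in $D=\mathbf C\setminus(-\infty,\ell_-]$ let

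$$\mu=\sqrt{2\lambda+\nu^2},\qquad a=\frac{\mu-\nu}2-1,\qquad c=\frac{\mu+\nu}2+2,$$

with $\mathrm{Re}\,\mu>0$. Then $a+c=\mu+1$ and $2a(c-1)=\lambda-b$. With $\Phi$ the Kummer function, $x>0$ and $z=1/(2x)$, define

$$U(x,\lambda)=\frac{\Gamma(c)}{\Gamma(\mu+1)}\,z^a\,\Phi(a,\mu+1,-z)=\frac{\Gamma(c)}{\Gamma(\mu+1)}\,z^ae^{-z}\,\Phi(c,\mu+1,z).$$

For real $\lambda\ge\ell_-$ we have $\mu\ge0$ and $c\ge1$, so that $U>0$. For non–real $\lambda$ the number $c$ is non–real. Hence $U$ is holomorphic in $\lambda\in D$. Comparison of power series coefficients gives the differential equation in $x$

$$2x^2U''-(bx+1)U'=(\lambda-b)U.\tag{3.1}$$

By the large argument asymptotics of $\Phi$, see [**DLMF**, §13.7], $U(x,\lambda)\to1$ as $x\to0$, locally uniformly in $\lambda$. Now put

$$G(\lambda)=U(q,\lambda),\qquad F(\lambda)=\frac{G(\lambda)}{\lambda(\lambda-b)}.$$

If $a$ and $c$ are positive, Euler's integral for $\Phi$ gives

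$$G(\lambda)=\frac1{\Gamma(a)}\int_0^{1/(2q)}e^{-t}t^{a-1}(1-2qt)^{c-1}dt.\tag{3.2}$$

We use the following theorem of Yor, valid for all real $\nu$, see [**MY**, §4]. If $T$ is an independent exponential time of rate $\lambda$, then $A^{(\nu)}_T$ has the law of $\beta/(2\gamma_{a+1})$. Here $\beta$ is independent of $\gamma_{a+1}$, with $\mathrm{Prob}(\beta>t)=(1-t)^{c-2}$ on $(0,1)$. For $\lambda>\ell_+$ we have $a>0$, and integrating first over $\beta$ gives $E[(A^{(\nu)}_T-q)^+]=G(\lambda)/(2a(c-1))$. This is the formula of Geman and Yor:

$$\int_0^\infty e^{-\lambda h}\,C\,dh=F(\lambda),\qquad \mathrm{Re}\,\lambda>\ell_+.\tag{3.3}$$

# Part II Statement of results

**4. The valuation integrals:** We show in §8 that $G$ has no zeros in $D$. So there is a unique holomorphic function

$$L(\lambda)=h\lambda+\log F(\lambda)$$

on $\mathbf C\setminus(-\infty,\ell_+]$ which is real on $(\ell_+,\infty)$. Our main result is the following.

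**Theorem:** *For every real $\xi$, each of the equations $L(\lambda)=\xi$ and $L(\lambda)=\xi-2\pi i$ has at most one solution in $\mathbf H$. Let $y_+(\xi)$ and $y_-(\xi)$ be the imaginary parts of these solutions, taken to be zero where there is none. Then*

$$C=\frac1\pi\int_{-\infty}^\infty e^{\xi}\,y_+(\xi)\,d\xi,\qquad\qquad P=\frac1\pi\int_{-\infty}^\infty e^{\xi}\,y_-(\xi)\,d\xi+P_0+P_1 .$$

The two additional terms are non–negative combinations of elementary and incomplete gamma functions. They are

$$P_0=E\Big[\Big(q-\frac1{2\gamma_{-\nu}}\Big)^+\Big]\quad\text{if }\nu<0,\qquad P_1=\frac{e^{bh}}{|b|}\,\mathrm{Prob}\big(2q\gamma_{-\nu-2}>1\big)\quad\text{if }\nu<-2,$$

and they are zero otherwise. In particular, an out–of–the–money put is obtained without any subtraction.

**5. An explicit contour and the size of the price:** The functions $y_\pm$ are defined implicitly, like Lambert's function. For the call, little is lost by using a straight ray instead. On $(\ell_+,\infty)$ the function $L$ is strictly convex and has a unique minimum point $\lambda_0$. Put

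$$\Delta=\sqrt{L''(\lambda_0)},\qquad M=e^{L(\lambda_0)}/\Delta .$$

**Theorem:** *Let $\Lambda$ be the ray from $\lambda_0$ to infinity in the direction $e^{2\pi i/3}$. Then*

$$C=\frac1\pi\,\mathrm{Im}\int_\Lambda e^{h\lambda}F(\lambda)\,d\lambda\qquad\text{and}\qquad \frac M7<C\le\frac1\pi\int_\Lambda\big|e^{h\lambda}F(\lambda)\big|\,|d\lambda|<M .$$

*If $\nu\ge-3$, then $C\ge M/e$, and the constant $1/e$ is best possible.*

Thus cancellation on $\Lambda$ costs at most a factor 7. It costs at most a factor $e$ if $\varpi\ge-\sigma^2$, which includes all non–negative drifts.

**6. A finite formula with uniform relative error:** For an integer $N\ge2$, let $R$ be the positive solution of $L(\lambda_0+R)=L(\lambda_0)+N$. Define

$$\lambda(s)=\lambda_0+R\Big(1+\sqrt2\,\sin\Big(is-\frac\pi6\Big)\Big),\qquad I(s)=\frac R{\pi\sqrt2}\,e^{h\lambda(s)}F\big(\lambda(s)\big)\cos\Big(is-\frac\pi6\Big).$$

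**Theorem:** *With $\eta=5/(3N)$, the sum $C_N=\eta\sum_{k=-N}^N I(k\eta)$ satisfies*

$$\Big|\frac{C_N}{C}-1\Big|\le 80\,N\Big(\frac25\Big)^N$$

*for all real $\nu$ and all positive $h$ and $q$. The moduli of its terms add up to at most $17Ne^{0.3N}C$.*

Since $I(-s)=\overline{I(s)}$, only $N+1$ values of $F$ enter. For $N=25$ the relative error is below $3\cdot10^{-7}$, and for $N=50$ it is below $10^{-16}$. This holds however small the volatility and however far out of the money the call. The last assertion shows that the relative precision needed in the terms is also independent of the contract.

**7. Earlier formulas and a comparison:** The formula of [**S**, §6] carries the factor $\Gamma(\nu+4)/(\nu+1)$. It must therefore be read as a limit at $\nu=-1$, the case of zero drift, and at $\nu=-4,-5,\dots$. Its contour parameters are free, but no choice of them is shown there to control the cancellation. Dufresne [**D**] has related Hermite integrals for the density. Linetsky [**L**] values the put by a real integral over a Whittaker function of imaginary order, which changes sign infinitely often, together with finitely many discrete terms. Our $P_0$ and $P_1$ correspond to the first two of these. Further representations are due to Lyasoff [**Ly**]. Numerical inversion of (3.3), including Shaw's use of deformed contours, is surveyed in [**BP**]. Gerhold [**G**] and Pirjol [**P**] apply the saddle point method to the Hartman–Watson density, which enters Yor's triple integral.

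Several of our tools come from elsewhere. The argument of §8 is the classical one for Weyl functions of Sturm–Liouville equations. The level curves of §9 are of the kind which Kwaśnicki [**K**] studies under the name of spines, and which occur in free probability. The call formula is close in spirit to Kuznetsov's identity between free and classical subordinators [**Ku**]. The second half of §13 adapts Tang's proof [**T**] of the bound $1/e$ for sums of exponential variables. The trapezoidal rule on hyperbolas is due to López-Fernández and Palencia [**LP**] and to Weideman and Trefethen [**WT**], among others. Their estimates are for the absolute error. The uniform relative bound of §6 comes from the choice of $\lambda_0$ and $R$, from the Lemma of §14, and from the lower bound of §5.

Our results have three limits. The estimates of §5 and §6 are for calls, so that for a put computed by parity the error is small only relative to $C$. We do not know whether $1/e$ is the correct constant for $\nu<-3$. Finally, §6 counts values of $F$, and not the work of computing them or of solving the two real monotone equations for $\lambda_0$ and $R$.

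# Part III Proof of the valuation formulas

**8. The logarithm of the transform:** All later arguments use the following representation.

**Proposition:** *The function $G$ has no zeros in $D$. There is a non–negative measure $\omega$ on $(-\infty,\ell_-]$, with $\int\omega(dt)/(1+t^2)<\infty$, such that*

$$L(\lambda)=h\lambda+\mathrm{const}+\int\Big(\frac1{\lambda-t}+\frac t{1+t^2}\Big)\Omega(dt),\qquad \Omega=\omega+\mathbf 1_{t<0}\,dt+\mathbf 1_{t<b}\,dt,\tag{8.1}$$

*with a real constant. Moreover, uniformly as $|\lambda|\to\infty$ in $D$,*

$$\log G(\lambda)=-\tfrac12\mu\log\mu+O(|\mu|).\tag{8.2}$$

**Proof:** Let $\lambda\in\mathbf H$ and $p(x)=x^{-\nu-1}e^{1/(2x)}$. Equation (3.1) says that $(pU')'=(\lambda-b)pU/(2x^2)$. The series for $U$ shows that $p\,\overline UU'=O(x^{-\mathrm{Re}\,\mu})$ as $x\to\infty$. Therefore

$$-\mathrm{Im}\big(p\,\overline UU'\big)(x)=\mathrm{Im}\,\lambda\int_x^\infty\frac{p(t)|U(t,\lambda)|^2}{2t^2}\,dt>0 .$$

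So $U\ne0$ and $\mathrm{Im}(-U'/U)>0$. By conjugation and §3, $U$ has no zeros for $\lambda\in D$. Since $U(\varepsilon,\lambda)\to1$ locally uniformly, the logarithm of $G$ which is real on $(\ell_-,\infty)$ satisfies

$$-\log G(\lambda)=\lim_{\varepsilon\to0}\int_\varepsilon^q-\frac{U'}{U}(x,\lambda)\,dx .$$

It follows that $-\log G$ has non–negative imaginary part on $\mathbf H$.

For large $|\mu|$ we have $|a+j|\le2|\mu+1+j|$ for all $j\ge0$. Dominated convergence in the series gives $\Phi(a,\mu+1,-z)\to e^{-z/2}$, and Stirling's formula then gives (8.2). Now apply the Nevanlinna representation to $-\log G$. Its measure $\omega$ lives on $(-\infty,\ell_-]$, and by (8.2) it has no linear term. Adding the representations of $\log\lambda$ and $\log(\lambda-b)$ proves (8.1). ∎

By (8.1), $L$ is strictly convex on $(\ell_+,\infty)$, and it tends to infinity at both ends. This justifies the definitions of $\lambda_0$ and $R$.

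By (8.2), $L(\lambda)=h\lambda+o(|\lambda|)$, and $|G(\lambda)|\le1$ for large $|\lambda|$ with $|\arg\lambda|\le3\pi/4$. So for any $x_0$ the integral of $|e^L|$ over the arc $\{\lambda\in\mathbf H:|\lambda|=r,\ \mathrm{Re}\,\lambda\le x_0\}$ tends to zero as $r\to\infty$. Hence

$$J(\lambda)=\frac1\pi\,\mathrm{Im}\int_\lambda^\infty e^{L(s)}ds$$

has the same value along all paths to infinity in $\mathbf H$ with real part bounded above. The inversion formula for (3.3) says that $J=C$ on $(\ell_+,\infty)$. In particular, this gives the identity in §5 Theorem.

**9. Inversion of $L$ on two strips:** Consider the strips

$$\mathcal S_+=\{-\pi<\mathrm{Im}\,\zeta<0\},\qquad \mathcal S_-=\{-2\pi<\mathrm{Im}\,\zeta<-\pi\}.$$

**Lemma:** *Every $\zeta\in\mathcal S_\pm$ has exactly one preimage $W_\pm(\zeta)$ under $L$ in $\mathbf H$. The functions $W_\pm$ are holomorphic and are $O(1+|\zeta|)$. On each horizontal line, $|W_\pm(\zeta)-\ell_\pm|$ is a decreasing function of $\mathrm{Re}\,\zeta$.*

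**Proof:** Let $\mathrm{Im}\,\zeta=-\kappa\pi$. Put $\ell=\ell_+$ if $0<\kappa<1$, and $\ell=\ell_-$ if $1<\kappa<2$. For some $\delta>0$, the signed measure $\Sigma=\Omega-\kappa\,dt$ is at least $\delta\,dt$ on $(-\infty,\ell]$ and at most $-\delta\,dt$ on $(\ell,\infty)$. By (8.1),

$$\mathrm{Im}\,L(\lambda)+\kappa\pi=T(\lambda)\,\mathrm{Im}\,\lambda,\qquad T(\lambda)=h-\int\frac{\Sigma(dt)}{|\lambda-t|^2}.$$

Write $\lambda=\ell+re^{i\theta}$ with $0<\theta<\pi$. Then

$$\frac{\partial T}{\partial\theta}=2r\sin\theta\int\frac{(t-\ell)\,\Sigma(dt)}{|\lambda-t|^4}<0 .$$

Also $T\to+\infty$ as $\theta\to0$, and $T\to-\infty$ as $\theta\to\pi$. So each semicircle contains exactly one point with $\mathrm{Im}\,L=-\kappa\pi$, and $L'\neq0$ there. These points form a smooth curve parametrized by $r$, on which $\mathrm{Re}\,L$ is strictly monotone.

As $r\to0$ we have $\mathrm{Re}\,L\to+\infty$, because $G(\ell)>0$. As $r\to\infty$ we have $L\sim h\lambda$, and so $\mathrm{Re}\,L\to-\infty$. Thus $L$ maps the curve bijectively onto the line $\mathrm{Im}\,\zeta=-\kappa\pi$. The inverse is holomorphic since $L'\ne0$, and the growth bound follows from $L\sim h\lambda$. ∎

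**10. Passage to the edges of the strips:** For real $\xi$ and small $\varepsilon>0$, let $\zeta_\varepsilon=\xi-i\varepsilon$ for the upper sign and $\zeta_\varepsilon=\xi-2\pi i+i\varepsilon$ for the lower sign.

If $L(\lambda)=\zeta_0$ for some $\lambda\in\mathbf H$, the open mapping theorem and §9 Lemma give $W_\pm(\zeta_\varepsilon)\to\lambda$. This proves the uniqueness in §4 Theorem. If there is no such $\lambda$, the bounded family $W_\pm(\zeta_\varepsilon)$ has only real limit points. In both cases $\mathrm{Im}\,W_\pm(\zeta_\varepsilon)\to y_\pm(\xi)$.

Compute $J$ along the curve of §9 and integrate by parts:

$$\pi J\big(W_\pm(\zeta_\varepsilon)\big)=\mathrm{Im}\Big(-e^{\zeta_\varepsilon}W_\pm(\zeta_\varepsilon)+\int_{\zeta_\varepsilon-\infty}^{\zeta_\varepsilon}e^{\zeta}\,W_\pm(\zeta)\,d\zeta\Big).$$

By the growth bound and dominated convergence,

$$\lim_{\varepsilon\to0}\pi J\big(W_\pm(\zeta_\varepsilon)\big)=-e^\xi y_\pm(\xi)+\int_{-\infty}^\xi e^{t}y_\pm(t)\,dt.\tag{10.1}$$

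*The call.* For large $\xi$ there is a real $\lambda_1>\ell_+$ with $L(\lambda_1)=\xi$ and $L'(\lambda_1)<0$. The local inverse of $L$ maps $\xi-i\varepsilon$ into $\mathbf H$. Hence $W_+(\zeta_\varepsilon)\to\lambda_1$ and $y_+(\xi)=0$. The left side of (10.1) is $\pi C$, which proves the formula for $C$.

*The put.* For $b\ne0$ define

$$\rho_0=-G(0)/b,\qquad \rho_b=e^{bh}G(b)/b,\qquad C_-=C-\rho_0-\rho_b .$$

For $b=0$ let $C_-$ be $C$ minus the residue of $e^{h\lambda}F(\lambda)$ at $0$. We claim that

$$C_-=\frac1\pi\int_{-\infty}^\infty e^ty_-(t)\,dt.\tag{10.2}$$

Suppose first that $\nu\notin\{0,-2\}$. Then $\mu\neq0$ at $\ell_-$, so $G$ is holomorphic near $\ell_-$ and positive at the real points nearby. By the residue theorem, $J=C_-$ on an interval just to the left of $\ell_-$. The continuation of $L$ from $\mathbf H$ has imaginary part $-2\pi$ on this interval. For large $\xi$ the interval contains a point $\lambda_1$ with $L(\lambda_1)=\xi-2\pi i$ and $L'(\lambda_1)>0$. As before, $W_-(\zeta_\varepsilon)\to\lambda_1$ and $y_-(\xi)=0$, and (10.1) gives (10.2).

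Now let $\nu\in\{0,-2\}$. Put $w=\lambda-\ell_-=\mu^2/2$ and $\rho=-\rho_{\ell_-}>0$. Since $G$ is holomorphic in $\mu$ near $0$, we have as $w\to0$ in $\mathbf H$

$$L=\log\rho-\log w-i\pi+O(|w|^{1/2}),\qquad \pi J=\pi(C-\rho_{\ell_+})+\rho\arg w+O(|w|^{1/2}).$$

The second relation follows by integrating $e^L=-\rho/w+O(|w|^{-1/2})$, since $J=C-\rho_{\ell_+}$ on $(\ell_-,\ell_+)$.

On each small semicircle about $\ell_-$ the function $\mathrm{Re}\,L$ is bounded. So by the monotonicity in §9 Lemma, $w=W_-(\zeta_\varepsilon)-\ell_-$ tends to zero as $\xi\to\infty$, uniformly in $\varepsilon$. The first relation now gives $|w|=O(e^{-\xi})$ and $\arg w=\pi-\varepsilon+O(e^{-\xi/2})$. Hence $e^\xi y_-(\xi)=O(e^{-\xi/2})$, and the left side of (10.1) is $\pi C_-+O(e^{-\xi/2})$. Letting $\xi\to\infty$ proves (10.2).

**11. The two additional terms:** It remains to show that $P-C_-=P_0+P_1$. For $b\ne0$, parity gives

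$$P-C_-=\frac{1+bq-G(0)}b+e^{bh}\,\frac{G(b)-1}b .$$

Consider $\lambda=b$. If $\nu\ge-2$, then $a=0$ and $G(b)=1$. If $\nu<-2$, then $a=-\nu-2$ and $c=1$, so (3.2) gives $G(b)=\mathrm{Prob}(2q\gamma_a<1)$. The second summand is thus $P_1$.

Consider $\lambda=0$. If $\nu\ge0$, then $a=-1$ and $G(0)=1+bq$. If $\nu<-1$, then $a=-b/2$ and $c=2$, so (3.2) gives

$$-\frac{G(0)}b=E\Big[\Big(\frac1{2\gamma_{-\nu}}-q\Big)^+\Big].$$

Since $E[1/(2\gamma_{-\nu})]=-1/b$, this means $1+bq-G(0)=bP_0$. Both sides are real analytic in $\nu<0$, so the identity holds for all $\nu<0$.

Finally, for $\nu$ near $-1$, $C-C_-$ is $1/(2\pi i)$ times the integral of $e^{h\lambda}F$ over $|\lambda|=1/4$. So $P-C_-$ is continuous in $\nu$ there, which settles the case $b=0$. This completes the proof of §4 Theorem.

**12. The size of the price:** Since $\Omega\ge dt$ on $(-\infty,\ell_+)$,

$$\Delta^2=2\int\frac{\Omega(dt)}{(\lambda_0-t)^3}\ge\frac1{(\lambda_0-\ell_+)^2}.$$

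Let $\Pi$ be the image of $2\Delta^{-2}(\lambda_0-t)^{-3}\Omega(dt)$ under $u=1/(\Delta(\lambda_0-t))$. It is a probability measure on $(0,1]$. From (8.1) and $L'(\lambda_0)=0$ we get

$$\psi(w):=L\Big(\lambda_0+\frac w\Delta\Big)-L(\lambda_0)=\frac{w^2}2\int\frac{\Pi(du)}{1+uw}.\tag{12.1}$$

*The upper bound.* For $w=re^{2\pi i/3}$,

$$\mathrm{Re}\,\psi(w)=-\frac{r^2}4\int j(ur)\,\Pi(du),\qquad j(t)=\frac{1+t}{1-t+t^2}.$$

We have $j\ge1$ on $[0,2]$. For $r\ge2$ and $u\le1$ we have $j(ur)\ge j(r)\ge(r+2)/r^2$. The integral of $|e^L|$ over $\Lambda$ is therefore at most

$$M\Big(\int_0^2e^{-r^2/4}dr+\frac4e\Big)<2.97\,M<\pi M .$$

*The lower bound.* Suppose that $w=x+iy\in\mathbf H$ solves $\psi(w)=-v$ with $v$ real, and put $r=|w|$. Let $Z=\int|1+uw|^{-2}\Pi(du)$. Let $m$ and $V$ be the mean and variance of the probability measure $Z^{-1}|1+uw|^{-2}\Pi(du)$. Then $\psi(w)=\frac12Z(w^2+mr^2w)$. Taking imaginary and then real parts gives $x=-mr^2/2$ and $v=Zr^2/2>0$. Moreover, $1/Z=1+2xm+r^2(m^2+V)=1+r^2V$. Thus

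$$x=-\frac{mr^2}2,\qquad \frac1{2v}=\frac1{r^2}+V,\qquad 0\le V\le m(1-m).\tag{12.2}$$

Conversely, a solution $w(v)=x(v)+iy(v)$ exists for every $v>0$. Otherwise $W_+(\xi-i\varepsilon)$, with $\xi=L(\lambda_0)-v$, would have a real limit point. This point cannot exceed $\ell_+$, as $\xi<L(\lambda_0)$. It cannot equal $\ell_+$, where $\mathrm{Re}\,L$ is infinite. It cannot be smaller, as $\mathrm{Im}\,L\le h\,\mathrm{Im}\,\lambda-\arg(\lambda-\ell_+)$ by (8.1). So §4 Theorem reads

$$C=\frac M\pi\int_0^\infty e^{-v}y(v)\,dv.\tag{12.3}$$

Let $v\le1$. Then (12.2) gives $r^2\ge2v$ and $2v/r^2\ge1-2m(1-m)\ge m^2$. Hence $y^2=r^2(1-m^2r^2/4)\ge2v-v^2$. Substituting $t=1-v$ and keeping four terms of the exponential series,

$$\frac CM\ge\frac1{e\pi}\int_0^1e^t\sqrt{1-t^2}\,dt\ge\frac1{e\pi}\Big(\frac\pi4+\frac13+\frac\pi{32}+\frac1{45}\Big)>\frac17 .$$

**13. The optimal constant:** The last assertion of §5 Theorem needs one more property of $\Omega$.

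**Lemma:** *If $\nu\ge-3$, then $\Omega$ has a non–increasing density.*

**Proof:** Now $\mathrm{Re}\,c\ge1/2$. So $G$ is continuous on the closure of $\mathbf H$ and positive on $[-\nu^2/2,\infty)$. At $\lambda=-(\nu^2+\tau^2)/2$ with $\tau\ge0$ we have $\mu=i\tau$. As a function of $z$, $U$ is then a constant multiple of $z^{-\nu/2-1}e^{-z/2}Y$, where

$$Y=z^{i\tau/2}e^{-z/2}\,\Phi(c,1+i\tau,z).$$

With $\vartheta=z\,d/dz$ and $Q=z^2+2(\nu+3)z-\tau^2$, Kummer's equation becomes $4\vartheta^2Y=QY$. Hence $X=|Y|^2$ satisfies $\vartheta^3X=Q\,\vartheta X+\frac12(\vartheta Q)X$. Its Taylor coefficients obey $X_{-1}=0$, $X_0=1$ and

$$k(k^2+\tau^2)X_k=(\nu+3)(2k-1)X_{k-1}+(k-1)X_{k-2}.$$

By induction they are non–negative and non–increasing in $\tau$. In particular $X\ge1+z^2/(8+2\tau^2)$, so $G$ has no zeros on the real axis.

The quantity $\mathrm{Im}(\overline Y\vartheta Y)$ is constant in $z$, and letting $z\to0$ shows that it equals $\tau/2$. Thus $\vartheta\arg U=\tau/(2X)$. Since $U\to1$ as $z\to\infty$,

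$$-\mathrm{Im}\log G=\int_{1/(2q)}^\infty\frac{\tau}{2X}\,\frac{dz}z$$

modulo $2\pi$. Both sides are continuous in $\tau$ and vanish at $\tau=0$, so they are equal. The right side increases with $\tau$, and by Stieltjes inversion it is $\pi$ times the density of $\omega$. ∎

Let $\nu\ge-3$. By the Lemma, $\Pi(du)=2uf(u)\,du$ with $f$ non–increasing. So (12.1) becomes

$$\psi(w)=\int\frac{uw-\log(1+uw)}{u^2}\,\Theta(du),\qquad \psi'(w)=w\int\frac{\Theta(du)}{1+uw},$$

where $\Theta=-u^2df$ is a probability measure on $(0,1]$. We now follow the method of [**T**].

We have $\mathrm{Im}\,\psi'=y\int|1+uw|^{-2}\Theta(du)>0$. The Cauchy–Schwarz inequality gives $|\psi'|^2\le r^2\,\mathrm{Im}\,\psi'/y$. Therefore $w(v)$ is differentiable, with $w'=-1/\psi'$, and

$$y'(v)=\frac{\mathrm{Im}\,\psi'}{|\psi'|^2}\ge\frac y{r^2}.$$

Next we show that $y\cot y-1\le x(v)\le0$ as long as $y=y(v)<\pi$. The second inequality is in (12.2). Suppose that the first fails. Since $(1-s\cot s)/s$ increases on $(0,\pi)$, we get $1+ux<uy\cot(uy)$ for all $u\in(0,1]$. This means $\arg(1+uw)>uy$, and so $\mathrm{Im}\,\psi(w)<0$, a contradiction.

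The function $v_0(y)=1-y\cot y+\log(y/\sin y)$ increases from $0$ to $\infty$ on $(0,\pi)$. At $y=y(v)<\pi$ it satisfies

$$y\,v_0'(y)=(1-y\cot y)^2+y^2\ge r^2 .$$

So $v_0(y(v))$ has derivative at least $1$ while $y(v)<\pi$. It follows that $y(v)\ge v_0^{-1}(v)$ for all $v>0$. By (12.3),

$$\frac CM\ge\frac1\pi\int_0^\pi e^{-v_0(y)}dy=\frac1{e\pi}\int_0^\pi e^{y\cot y}\,\frac{\sin y}y\,dy=\frac1e .$$

The last step is Hankel's formula for $1/\Gamma(1)$ on the path $y\cot y+iy$, $|y|<\pi$.

To see that the constant is best possible, fix $\nu>-1$ and $q$, and let $h\to\infty$. Since $F$ has a simple pole at $b$ with residue $1/b$, we get $\lambda_0-b\sim1/h$, $\Delta\sim h$ and $M\sim e^{bh+1}/b$. By parity, $C\sim e^{bh}/b$. Hence $C/M\to1/e$, and §5 Theorem is proved.

**14. Proof of the finite formula:** The following bound compares the integrand with a pure exponential.

**Lemma:** *If $\zeta=x+iy$ satisfies $x\le1$ and $y^2\ge x^2-x$, then*

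$$\mathrm{Re}\,L(\lambda_0+R\zeta)\le L(\lambda_0)+Nx .$$

**Proof:** Put $r=R\Delta$ and $\tau=ur/(1+ur)$. By (12.1),

$$\psi(r\zeta)=\int\frac{\zeta^2}{1-\tau+\tau\zeta}\cdot\frac{r^2\,\Pi(du)}{2(1+ur)},$$

and the measure on the right has total mass $\psi(r)=N$. The claim follows from

$$\mathrm{Re}\,\frac{\zeta^2}{1-\tau+\tau\zeta}-x=(1-\tau)\,\frac{(1-\tau)(x^2-x-y^2)+\tau|\zeta|^2(x-1)}{|1-\tau+\tau\zeta|^2}\le0.\qquad∎$$

From $N=\psi(r)\ge r^2/(2+2r)$ we get $R\Delta\le2N+1\le5N/2$. Together with $M<7C$ this gives

$$K:=\frac{\sqrt2}\pi\,R\,e^{L(\lambda_0)}\le7.9\,N\,C.\tag{14.1}$$

By §8 we have $C=\int_{\mathbf R}I(s)\,ds$. Take $s=s_1+i(\alpha-\pi/6)$ with $s_1$ real and $0<\alpha\le\pi/4$. Then $\zeta=(\lambda(s)-\lambda_0)/R$ has

$$x=1-\sqrt2\sin\alpha\cosh s_1,\qquad y=\sqrt2\cos\alpha\sinh s_1 .$$

If $x<0$, then $y^2=\cos^2\alpha\,\big((1-x)^2/\sin^2\alpha-2\big)\ge x^2-2x$. So the Lemma applies for every $s_1$, and $\zeta$ avoids the negative real axis. Thus $I$ is holomorphic on this strip, and with $t=\sqrt2N\sin\alpha$,

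$$|I(s)|\le\frac K2\,e^{N-t\cosh s_1}\cosh s_1,\qquad \int_{\mathbf R}|I(s)|\,ds_1\le Ke^{N-t}\Big(1+\frac1t\Big).\tag{14.2}$$

For the second estimate, write $\cosh s_1=\sinh|s_1|+e^{-|s_1|}$.

Now apply Poisson summation. Shift the Fourier integrals to the lines $\alpha=\pi/4$ and $\alpha=1/(4N)$, according to the sign of the frequency. A line at distance $d$ from the real axis contributes at most $(e^{2\pi d/\eta}-1)^{-1}\int|I|\,ds_1$ to the error. On the first line $t=N$ and $d=\pi/12$. On the second, $t>0.35$ and $d=\pi/6-1/(4N)$. Since $2\pi/\eta=6\pi N/5$ and $N\ge2$,

$$\Big|\eta\sum_{k\in\mathbf Z}I(k\eta)-C\Big|\le\frac{1.5\,K}{e^{\pi^2N/10}-1}+\frac{2.72\,Ke^N}{e^{\pi^2N/5-3\pi/10}-1}\le(1.75+7.35)\,Ke^{-0.97N}.$$

On the real axis $t=N/\sqrt2>1$, so the majorant in (14.2) decreases in $|s_1|$. Hence

$$\eta\sum_{|k|>N}|I(k\eta)|\le K\int_{5/3}^\infty e^{N-t\cosh s}\cosh s\,ds\le\frac{K\coth(5/3)}t\,e^{N-t\cosh(5/3)}\le0.76\,Ke^{-0.93N}.$$

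Since $e^{-0.93}<2/5$, these two estimates and (14.1) give

$$|C_N-C|\le9.86\,K\,(2/5)^N\le80N(2/5)^N\,C .$$

The same monotonicity bounds the sum of the moduli of the terms by

$$\frac K2\,e^{N-t}\Big(\eta+2+\frac2t\Big)\le17Ne^{0.3N}C .$$

This completes the proof of §6 Theorem.
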